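# Flame fronts in shear and periodic flows at every Lewis number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermo-diffusive combustion system with an ignition nonlinearity in a cylinder of any dimension. For every Lewis number we construct a travelling front in every shear flow, and a pulsating front in every periodic incompressible flow of zero flux. Existence was previously known only for Lewis numbers equal or close to one. We give conditions, independent of the Lewis number, under which all the fuel is burnt. We also construct a shear flow in which no travelling front burns all the fuel.

## 1. Introduction

Let $\Omega=\mathbb R_x\times\omega_y$, where $\omega\subset\mathbb R^{d-1}$ is a smooth bounded domain. Consider

$$T_t+u\cdot\nabla T=\Delta T+f(T)Y,\qquad Y_t+u\cdot\nabla Y=\Lambda\Delta Y-f(T)Y. \tag{1}$$

Here $T$ is the temperature, $Y$ is the fuel fraction, and $\Lambda>0$ is the inverse Lewis number. **All equations on $\Omega$ or $\omega$ carry homogeneous Neumann conditions.**

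The flow $u(x,y)$ is smooth, divergence free, tangent to $\partial\Omega$ and $1$-periodic in $x$, with $\int_\omega u_1\,dy=0$. It is a *shear flow* if $u=(\alpha(y),0)$. The function $f$ is locally Lipschitz and, for some $\theta\in(0,1)$ and $K>0$,

$$f=0\ \text{ on }[0,\theta],\qquad 0<f(T)\le KT\ \text{ for }T>\theta .$$

For $v>0$ put $s=x-vt$. A function $U$ on $\mathbb R\times\overline\Omega$ is *$v$-pulsating* if $U(t+1/v,x+1,y)=U(t,x,y)$. For shear flows we always require more, namely that $U$ depend only on $(s,y)$. All our constructions preserve this property.

A *front* of speed $c>0$ is a bounded $c$-pulsating solution of (1) with $T\ge0$, $T\not\equiv0$, $0\le Y\le1$, and $(T,Y)\to(0,1)$ as $s\to+\infty$. It is *complete* if $(T,Y)\to(1,0)$ as $s\to-\infty$. Limits in $s$ are always uniform. As in [9, 10], the state behind a front is not prescribed.

### Previous results

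- Without flow, planar fronts exist for all $\Lambda$ (Berestycki, Nicolaenko and Scheurer [5]).
- For $\Lambda=1$ one has $Y=1-T$, and the problem is scalar. Complete fronts exist in shear flows (Berestycki, Larrouturou and Lions [4]) and in periodic flows (Xin [13]; Berestycki and Hamel [3]).
- For $\Lambda$ close to $1$, multidimensional travelling fronts were obtained by Ducrot and Marion [8] and Ducrot [7].
- For arbitrary $\Lambda$, Hamel and Ryzhik [10] constructed fronts in shear flows when $f$ is of KPP type. There the speeds are determined by linearizing at $T=0$, which gives no information for ignition nonlinearities.

The remaining gap, ignition with a general Lewis number, is recorded in [9, Remark 1]. To my knowledge it has stayed open, even for shear flows in a strip.

### New results

**Theorem 1.** *For every $\omega,u,f$ as above and every $\Lambda>0$, system (1) has a front. Every front converges as $s\to-\infty$ to $(T_b,1-T_b)$, where $T_b=1$ or $0<T_b\le\theta$. Its speed and temperature are bounded above by constants depending only on $\omega,u,K$.*

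**Theorem 2.** *For each shear flow there is $K_0>0$, independent of $\Lambda$ and $\theta$, such that every front is complete if $f(T)\le K_0(T-\theta)_+$. If $\omega$ is an interval of length $L$, one can take $K_0=\pi^2/(4L^2)$ for every shear flow.*

**Theorem 3.** *Let $\theta=1-1/20000$ and $f(T)=\min\{2(T-\theta)_+,12\}$. For every sufficiently large $\Lambda$ there are a smooth, bounded, simply connected $\omega\subset\mathbb R^2$ and a smooth shear flow for which no complete travelling front exists.*

Thus fronts always exist, but the classical theorem on complete fronts [4] does not extend to all Lewis numbers. I make no claim about uniqueness or stability. I also do not know whether complete fronts can fail to exist when $d=2$.

### Method

Mielke and Reichelt [12] treat an eliminated species as a memory term. They freeze an *auxiliary speed* $v$, which turns the memory into a spatially nonlocal term. They then use comparison at the frozen speed and solve a fixed point equation $v=C(v)$.

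We apply this idea to the fuel, which is a memory functional of the temperature. This feedback is negative and nonlinear, so we freeze the temperature history along with $v$. Their monotonicity of $C$ is replaced by two a priori estimates on the speed. The main new ingredient is an oscillation estimate that remains uniform as the time period $1/v$ tends to infinity.

The normalization $\sup_{s\ge0}T=\theta$ is classical [4, 5]. Smallness conditions like that of Theorem 2 are used for Boussinesq fronts in [1, 11]. Theorem 3 uses a dumbbell cross-section, as does the nonexistence result for bistable equations in [2]. It also uses the observation that Taylor dispersion can invert the effective Lewis number [6].

## 2. Linear tools

Write $\mathcal P_\kappa=\partial_t+u\cdot\nabla-\kappa\Delta$ and $\Sigma_\sigma=\{s=\sigma\}$. Each section $\Sigma_\sigma$ is compact modulo the pulsating shift. For pulsating $U$ set
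$$\iint U=\frac1{|\omega|}\int_0^{1/v}\!\!\int_\Omega U .$$

We use the standard local $W^{2,1}_p$ estimates without comment. In particular, if $U$ and $\mathcal P_\kappa U$ are bounded, then $U$ and $\nabla U$ are bounded and Hölder continuous, with constants independent of $v$.

For $\lambda\in\mathbb R$, let $k_\kappa(\lambda)$ and $\phi_{\kappa,\lambda}$ be the principal eigenvalue and the positive periodic eigenfunction of
$$(\kappa\Delta-u\cdot\nabla)(e^{-\lambda x}\phi)=k\,e^{-\lambda x}\phi,\qquad \min\phi=1 .$$
Dividing by $e^{-\lambda x}\phi$ and averaging over a period cell gives
$$k_\kappa(\lambda)=\kappa\operatorname{avg}|\nabla\log\phi-\lambda e_1|^2\ge\kappa\lambda^2 .$$
The eigenvalue is simple, so $k_\kappa$ is analytic. Since $k_\kappa(0)=0$, we have $k_\kappa(\lambda)=O(\lambda^2)$ and $\phi_{\kappa,\lambda}\to1$ as $\lambda\to0$. The functions $E_{\kappa,\lambda}=e^{-\lambda s}\phi_{\kappa,\lambda}$ satisfy

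$$\mathcal P_\kappa E_{\kappa,\lambda}=(v\lambda-k_\kappa(\lambda))E_{\kappa,\lambda}. \tag{2}$$

They are strict supersolutions for small $\lambda>0$.

**Lemma 1 (comparison).** *Let $q\ge0$ be bounded. Let $W$ be pulsating and bounded above, with $\mathcal P_\kappa W+qW\le0$ in $\{\sigma_-<s<\sigma_+\}$, where $\sigma_\pm$ may be infinite. Suppose that $W\le0$ on the finite boundary sections, and that $\limsup_{s\to+\infty}W\le0$ if $\sigma_+=+\infty$. Then $W\le0$.*

*Proof.* For $\eta>0$ and small $\lambda>0$, the function $W-\eta E_{\kappa,\lambda}$ is a strict subsolution and tends to $-\infty$ as $s\to-\infty$. A positive supremum would be attained, contradicting the maximum principle or Hopf's lemma. Let $\eta\to0$. ∎

**Lemma 2 (balance).** *Let $U\ge0$ be bounded and pulsating, with $U\to0$ as $s\to+\infty$. Suppose $\mathcal P_\kappa U=R$ is bounded and nonnegative. Then*
$$m:=\iint R<\infty,\qquad \lim_{s\to-\infty}U=m,\qquad \kappa\iint|\nabla U|^2\le m\sup U .$$

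*Proof.* Let $\zeta=\zeta_0(s-\sigma)$, where $\zeta_0$ increases smoothly from $0$ to $1$ on $[0,1]$. Integration by parts gives
$$\iint\zeta R=\iint U\,(v\zeta'-u_1\zeta'-\kappa\zeta''). \tag{3}$$
The right side is bounded in $\sigma$, so $m<\infty$. The same identity for $U^2$, with $\mathcal P_\kappa U^2=2UR-2\kappa|\nabla U|^2$, gives $\iint|\nabla U|^2<\infty$.

Hence every limit of time translates $U(\cdot+t_n)$, $t_n\to+\infty$, has zero gradient and solves the homogeneous equation. It is therefore constant. Since $\iint v\zeta'=1$ and $\iint u_1\zeta'=\iint\zeta''=0$, identity (3) shows that the constant is $m$. The identity for $U^2$ now gives $\kappa\iint|\nabla U|^2=\iint UR-m^2/2$. ∎

For such a function $U$ with $\kappa=1$, put $\underline U(\sigma)=\min_{\Sigma_\sigma}U$. Then

$$\underline U\text{ is nonincreasing},\qquad \underline U\le m,\qquad \underline U(\sigma+r)\ge\frac{e^{-vr}\,\underline U(\sigma)}{\max\phi_{1,v}}\quad(r\ge0). \tag{4}$$

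To see this, compare $U$ with a constant on $\{s<\sigma\}$ and with a multiple of $E_{1,v}$ on $\{s>\sigma\}$. The latter is a subsolution because $k_1(v)\ge v^2$.

Fix $c_2=k_1(1)+K+1$.

**Lemma 3 (oscillation).** *There is $C_0$ with the following property. For all $A,\eta>0$ there is $\delta>0$ such that, if $0<v\le c_2$, $U$ is $v$-pulsating, $\mathcal P_1U=g$, $|U|,|g|\le A$, and*
$$\iint_{\{|s-\sigma|\le C_0v^{-1/2}\}}\big(|\nabla U|^2+|g|\big)\le\delta,$$
*then $\operatorname{osc}_{\Sigma_\sigma}U\le\eta$.*

*Proof.* Take $\delta\le1$, and translate time so that $\sigma=0$. It suffices to compare points $P=(t_0,x_0,y_0)\in\Sigma_0$ with $0\le t_0\le1/v$ and $0\le x_0\le1$. Put $\rho=1+v^{-1/2}$ and
$$Q_r=Q_r(P)=\{|t-t_0|<r^2,\ |x-x_0|<r\}\times\omega,\qquad 1\le r\le4\rho .$$
These boxes meet boundedly many time periods and lie in $\{|s|\le C_0v^{-1/2}\}$, for a constant $C_0=C_0(c_2)$. Hence
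$$\int_{Q_r}|g|\le C\delta,\qquad \int_{Q_r}|\nabla U|\le Cr^{3/2}\delta^{1/2}.$$

Choose $\zeta(x)\ge0$ supported in $\{|x-x_0|<r\}$, with $\int_\Omega\zeta=1$, $\zeta\le C/r$ and $|\zeta'|\le C/r^2$. The mean $p(t)=\int_\Omega\zeta U$ satisfies
$$p'=\int_\Omega(\zeta g-\zeta'U_x+\zeta'u_1U).$$
Zero flux and Poincaré's inequality give $|\int_\omega u_1U|\le C\int_\omega|\nabla U|$. So the oscillation of $p$ on $\{|t-t_0|<r^2\}$ is at most $C(\delta/r)^{1/2}$. Poincaré's inequality in space also gives
$$\operatorname{avg}_{Q_r}|U-p(t)|\le Cr\operatorname{avg}_{Q_r}|\nabla U|\le C(\delta/r)^{1/2}.$$
Writing $U_Q$ for the mean over $Q$, we obtain
$$\operatorname{avg}_{Q_r}|U-U_{Q_r}|\le C(\delta/r)^{1/2}. \tag{5}$$

The right side is summable over dyadic $r\ge1$. For two base points we have $Q_\rho(P')\subset Q_{4\rho}(P)$. Therefore $|U_{Q_1(P)}-U_{Q_1(P')}|\le C\delta^{1/2}$. Finally, (5) with $r=1$ and uniform Hölder continuity show that $U(P)-U_{Q_1(P)}\to0$ uniformly as $\delta\to0$. ∎

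## 3. Proof of Theorem 1

### 3.1 The problem at an auxiliary speed

Fix a smooth function $\chi(s)\in[0,1]$ equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Given $\varepsilon\in(0,1)$, a speed $v>0$, and a continuous $v$-pulsating temperature history $\Theta\ge0$, set
$$q=\chi(s)\big(\min\{f(\Theta),1/\varepsilon\}+\varepsilon\big).$$
Consider the linear problem
$$\mathcal P_\Lambda Y=-qY,\qquad \mathcal P_1T=qY,\qquad (T,Y)\to(0,1)\ \text{ as }s\to+\infty. \tag{6}$$

**Lemma 4.** *Problem (6) has a unique bounded pulsating solution. It tends to $(1,0)$ as $s\to-\infty$ and satisfies*
$$0\le Y\le1,\qquad 0\le T\le A,\qquad T+1-Y\le Ae^{-\lambda s}.$$
*For fixed $\varepsilon$, the constants $A,\lambda>0$ are independent of $\Theta$ and locally uniform in $v>0$.*

*Proof.* Uniqueness follows from Lemma 1.

Solve $\mathcal P_\Lambda Z+qZ=q$ with zero data at time $t_0$. The solutions increase as $t_0\downarrow-\infty$. They are bounded by $1$. Since $q=0$ for $s\ge1$, they are also bounded by a multiple of $E_{\Lambda,\lambda}$ for small $\lambda>0$. The limit $Z$ is pulsating, because the shift only changes $t_0$. Put $Y=1-Z$.

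Choose $\mu>0$ with $v\mu+k_\Lambda(-\mu)\le\varepsilon$. By (2) and Lemma 1, $Y\le E_{\Lambda,-\mu}$ on $\{s\le0\}$.

Construct $T$ in the same way. Its approximations are bounded by a multiple of $E_{1,\lambda}$. We also have
$$\mathcal P_1E_{1,-\mu}\le-\mu^2e^{\mu s}. \tag{7}$$
So on $\{s\le0\}$ they are bounded by the supersolution $A'-A''E_{1,-\mu}$, where first $A''$ and then $A'$ are chosen large.

Lemma 2 for $1-Y$ gives $\iint qY=1$. Lemma 2 for $T$ then gives $T\to1$ as $s\to-\infty$. ∎

Call a solution of (6) with $T=\Theta$ an *$\varepsilon$-front*. Put $N(T)=\sup_{s\ge0}T$.

### 3.2 Upper bounds

**Lemma 5.** *Let $(T,Y)$ be an $\varepsilon$-front of speed $v$, or a front, in which case set $\varepsilon=0$.*

*(a) If $v\ge c_2$, then $T\le e\,\varepsilon E_{1,1}$. In particular, every front has speed less than $c_2$.*

*(b) If $v\le c_2$, then $T\le B$, where $B$ depends only on $\omega,u,K$.*

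*Proof.* The source $R=\mathcal P_1T$ is bounded, vanishes for large $s$, and satisfies $0\le R\le KT+\varepsilon\chi$. Lemma 2 for $1-Y$ gives $\iint R\le1$.

(a) The function $E=E_{1,1}$ satisfies $\mathcal P_1E\ge(K+1)E$. By Lemma 1, any bound $R\le aE$ implies $T\le aE/(K+1)$. Thus $b=\sup T/E$ is finite. Since $R\le(Kb+e\varepsilon)E$, we get $(K+1)b\le Kb+e\varepsilon$.

(b) Suppose $H=\sup T\ge4$, and put $U=T/H$. Then $0\le\mathcal P_1U\le K+1$, and Lemma 2 gives
$$\iint(|\nabla U|^2+\mathcal P_1U)\le2/H .$$
On some section $\max U\ge3/4$, whereas $\min U\le1/4$ on every section by (4). Lemma 3 therefore bounds $H$. ∎

### 3.3 The lower bound on the speed

**Lemma 6.** *Let $(T,Y)$ be a bounded pulsating solution of the equations in (6), with $Y\ge0$ and $T\to1$ as $s\to-\infty$. Here $q$ may be any coefficient with $0<q_0\le q\le q_1$ on $\{s\le\sigma\}$. If $\mu>0$ and $v\mu+k_\Lambda(-\mu)\le q_0$, then*
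$$1-\max_{\Sigma_\sigma}T\le q_1\mu^{-2}(\max\phi_{\Lambda,-\mu})(\max\phi_{1,-\mu})\max_{\Sigma_\sigma}Y .$$

*Proof.* Take $\sigma=0$ and put $Y^*=\max_{\Sigma_0}Y$. By Lemma 1, $Y\le Y^*E_{\Lambda,-\mu}$ on $\{s\le0\}$. By (7),
$$W=T+q_1\mu^{-2}(\max\phi_{\Lambda,-\mu})\,Y^*E_{1,-\mu}$$
is a bounded subsolution there. Hence $W\le\max_{\Sigma_0}W$. Let $s\to-\infty$. ∎

**Lemma 7.** *There are $c_1\in(0,c_2)$ and $\varepsilon_0>0$ such that every $\varepsilon$-front with $\varepsilon\le\varepsilon_0$ and $N(T)\le\theta$ has speed $v>c_1$.*

*Proof.* Take $\varepsilon_0<1$ with $\varepsilon_0KB\le1$. Suppose there are such $\varepsilon$-fronts with $v\to0$.

Fix $\theta<\theta_1<\theta_2<1$. The continuous function $\underline T$ decreases from $1$ to $0$. By (4), it lies in $[\theta_1,\theta_2]$ on an interval $I$ of length $a/v$, where $a>0$ is independent of small $v$. Since $N(T)\le\theta$, we have $I\subset(-\infty,0)$. Thus, on $\{s\le\sup I\}$,
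$$0<q_0:=\min_{[\theta_1,B]}f\le q\le KB+1 .$$

Lemma 2 gives $\iint(|\nabla T|^2+qY)\le B+1$. The interval $I$ contains at least a constant times $v^{-1/2}$ disjoint intervals of length $2C_0v^{-1/2}$. One of them, centred at $\sigma$, therefore satisfies
$$\iint_{\{|s-\sigma|\le C_0v^{-1/2}\}}(|\nabla T|^2+qY)\le Cv^{1/2}.$$

Lemma 3 gives $\max_{\Sigma_\sigma}T\le\theta_2+o(1)$. Since $q\ge q_0$ and $Y$ is uniformly Hölder continuous, we also have $\max_{\Sigma_\sigma}Y\to0$. This contradicts Lemma 6. ∎

### 3.4 The fixed point

Identify $\Theta$ with its profile $\widehat\Theta(s,x,y)=\Theta((x-s)/v,x,y)$. The profile is $1$-periodic in $x$, and independent of $x$ in the shear case.

Fix $\varepsilon\le\varepsilon_0$ with $e\varepsilon\max\phi_{1,1}<\theta$. Take $A$ from Lemma 4 for $v\in[c_1,c_2]$. Let $X$ be the closed convex set of continuous profiles with values in $[0,A]$, with the topology of locally uniform convergence. Define a self-map of $[c_1,c_2]\times X$ by
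$$(v,\widehat\Theta)\longmapsto\big(C(v,\widehat\Theta),\widehat T\big),\qquad C(v,\widehat\Theta)=\Pi\big(v+N(T)-\theta\big).$$
Here $T$ solves (6), and $\Pi$ is the projection onto $[c_1,c_2]$.

Parabolic estimates show that the image is relatively compact. The uniform decay and the uniqueness in Lemma 4 show that $\widehat T$ and $N(T)$ depend continuously on $(v,\widehat\Theta)$. By the Schauder–Tychonoff theorem there is a fixed point. It is an $\varepsilon$-front.

If $N(T)>\theta$ at the fixed point, then $v=c_2$, contradicting Lemma 5(a). If $N(T)<\theta$, then $v=c_1$, contradicting Lemma 7. Hence $N(T)=\theta$. It follows that $q=f(T)+\varepsilon\chi$.

Now let $\varepsilon\to0$. We have $v\in[c_1,c_2]$ and $T\le B$. Lemma 1 on $\{s>1\}$ gives $T+1-Y\le Ce^{-\lambda s}$ there, with $C,\lambda>0$ independent of $\varepsilon$. A subsequence thus converges to a pulsating solution of (1) that tends to $(0,1)$ as $s\to+\infty$ and has $N(T)=\theta$. This is a front, and it is classical by Schauder estimates.

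For any front, Lemma 2 shows that $T$ and $1-Y$ both tend to $T_b=\iint f(T)Y$ as $s\to-\infty$. This number is positive, since otherwise $T\equiv0$ by Lemma 1. It is finite, so $f(T_b)(1-T_b)=0$. The upper bounds are those of Lemma 5. ∎

## 4. Proof of Theorem 2

From now on the flow is a shear, and we write $x$ for $s$. A front solves
$$\Delta T+(c-\alpha)T_x+f(T)Y=0,\qquad \Lambda\Delta Y+(c-\alpha)Y_x-f(T)Y=0. \tag{8}$$

Suppose $T_b\le\theta$. The reaction is not identically zero, so $T$ attains a maximum $\theta+H$ with $H>0$. By (4), every section contains a point where $T\le\theta$.

If $K_0\le1$, Lemma 5 gives $c\le k_1(1)+2$. The function $W=\theta+H-T\ge0$ satisfies $|\Delta W+(c-\alpha)W_x|\le K_0H$. Apply the Harnack inequality, up to the Neumann boundary, on the section $\Sigma$ containing the maximum point:
$$H\le\max_\Sigma W\le C\big(\min_\Sigma W+K_0H\big)=CK_0H .$$
Since $C$ depends only on $\omega$ and $\alpha$, this is impossible for small $K_0$.

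Now let $\omega$ be an interval of length $L$, and let $K_0=\pi^2/(4L^2)$. The function $w=(T-\theta)_+$ vanishes somewhere on each section. So $K_0\int_\Omega w^2\le\int_\Omega w_y^2$, and the right side is finite by Lemma 2. Test the equation for $T$ with the compactly supported function $(T-\theta-\eta)_+$, and let $\eta\downarrow0$. The drift term vanishes, and we get
$$\int_\Omega|\nabla w|^2=\int_\Omega f(T)Yw\le K_0\int_\Omega w^2\le\int_\Omega w_y^2 .$$
Thus $w_x=0$, and so $w=0$. This contradicts $H>0$. ∎

## 5. Proof of Theorem 3

The cross-section will consist of a main chamber and a small pocket, joined by a narrow neck. We show that a complete front must be slow. We then show that in a slow front the pocket cannot stay cold far ahead of the flame.

The restriction to $c>0$ loses nothing: integrating (8) between the states $(1,0)$ and $(0,1)$ gives $c|\omega|=\int f(T)Y>0$.

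Fix
$$D=1000,\qquad\beta=1/100,\qquad\delta=1-\theta=1/20000 .$$
Until §5.4, $\Lambda>1$ is fixed and constants may depend on it.

### 5.1 The domain and the flow

For small $\ell>0$, choose a smooth positive function $h$ on $[0,3\ell]$ with
$$h=1\text{ on }[0,\ell],\qquad h=\ell\text{ on }[2\ell,3\ell],\qquad \int_\ell^{2\ell}\frac1h=\ell^{-2},\qquad\int_\ell^{2\ell}h\le\ell^3 .$$
For example, on $[\ell,2\ell]$ take $h$ to be a constant close to $\ell^3$, except on two very short transition intervals.

Let $\omega$ be the set $\{0<y<3\ell,\ |z|<\eta h(y)\}$, with its four corners rounded by $\eta$-scaled copies of a fixed smooth arc. Its chambers are $\omega_1=\omega\cap\{y<\ell\}$ and $\omega_2=\omega\cap\{y>2\ell\}$. Write $\Delta'$ for the Laplacian in $(y,z)$.

**Lemma 8.** *Given $\ell$, if $\eta$ is small enough, every Neumann function $V$ on $\omega$ with bounded $\Delta'V$ satisfies*
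$$\Big|V(y,z)-V(y',z')-\int_{y'}^y\frac Jh\Big|\le\ell^3\|\Delta'V\|_\infty,\qquad J(r):=\frac1{2\eta}\int_{\omega\cap\{y<r\}}\Delta'V. \tag{9}$$

*Proof.* Otherwise there are counterexamples with $\eta\to0$, $\|\Delta'V\|_\infty=1$ and $V$ of mean zero.

The domains are bi-Lipschitz images of $(0,3\ell)\times(0,\eta)$, uniformly in $\eta$. Poincaré's inequality and the energy identity therefore bound $\operatorname{avg}_\omega(V^2+|\nabla V|^2)$. Transfer the equation to the rectangle and reflect it repeatedly. This gives a uniformly elliptic divergence-form equation in the plane, with bounded right side and a local $L^2$ bound on the solution.

By the De Giorgi–Nash estimate, the functions $V$ are uniformly Hölder continuous. Along a subsequence, $V\to V_0(y)$ and $J\to J_0$ uniformly.

For $\varphi\in C_c^\infty(0,3\ell)$, the field $(\varphi/h,\ \varphi zh'/h^2)$ is tangent to $\partial\omega$ and has divergence $\varphi'/h$. Also $2\eta J=\int V_y\,dz$. Integration by parts gives
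$$\frac1{2\eta}\int_\omega \frac{V\varphi'}h=-\int_0^{3\ell}\frac{\varphi J}h+O(\eta).$$
Thus $V_0'=J_0/h$, a contradiction. ∎

For each $\ell$, fix such an $\eta\le\ell^4$. Choose $\Psi\in C_c^\infty(0,1)$ with $\int\Psi^2=1$, and put
$$\psi(y)=\Gamma_1\Psi(y/\ell)+\Gamma_2\Psi(y/\ell-2),\qquad \Gamma_1^2=D\Lambda^2-1,\qquad\Gamma_2^2=\Lambda^2-1 .$$
Take a smooth $a_0(y)\in[-\beta\Lambda,0]$ equal to $0$ on $\omega_1$ and to $-\beta\Lambda$ on $\omega_2$. Its mean over $\omega$ is $O(\ell)$. The shear is
$$\alpha=\psi'+a,\qquad a=a_0-\operatorname{avg}_\omega a_0 .$$

In the next lemma, a subscript $j$ denotes the mean over $\omega_j$.

**Lemma 9.** *Let $\Delta'V=\psi'W+G$ with $|W|,|G|\le A$. Then $\operatorname{osc}_{\omega_j}V\le CA\ell$. If also $\operatorname{osc}_{\omega_j}W\le CA\ell$ for $j=1,2$, then $V$ lies between $V_1$ and $V_2$ up to an error $O(A\ell)$, and*
$$V_1-V_2=(\Delta'V)_2+O(A\ell)=O(A),\qquad (\psi'V)_j=-\Gamma_j^2W_j+O(A\ell). \tag{10}$$

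*Proof.* We have $|\Delta'V|\le CA/\ell$ and $J(0)=J(3\ell)=0$. So $|J|\le CAh$ in both chambers, and the error in (9) is $O(A\ell^2)$. This proves the first claim.

Under the second hypothesis, $(\Delta'V)_2=O(A)$, because $\psi'$ has mean zero on $\omega_2$. In the neck,
$$J=-\ell^2(\Delta'V)_2+O(A\ell^3).$$
Inserting this in (9) gives the first formula in (10), and shows that $V$ lies between $V_1$ and $V_2$ up to $O(A\ell)$.

In chamber $j$ we have $J/h=\psi W_j+O(A\ell)$. Using (9) and integrating by parts in $y$ gives the second formula. ∎

### 5.2 The limit $\ell\to0$

**Lemma 10.** *Let $\ell_n\to0$ and $c_n\to c$. Suppose*
$$\kappa\Delta U_n+(c_n-\alpha)\partial_xU_n+g_n=0,$$
*with $U_n$ and $g_n$ uniformly bounded. Along a subsequence the following hold, locally in $x$.*

- *$U_n\to U_j(x)$ uniformly on $\omega_j$, for $j=1,2$.*
- *$\max_\omega U_n\to\max_jU_j$ and $\min_\omega U_n\to\min_jU_j$ uniformly.*
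- *With $d_j=\kappa+\Gamma_j^2/\kappa$, in the sense of distributions,*
$$\operatorname{avg}_\omega\big(\kappa\partial_xU_n+(c_n-\alpha)U_n\big)\to d_1U_1'+cU_1. \tag{11}$$

*If also $g_n\to g_j(x)$ locally uniformly on $\mathbb R\times\omega_j$, then*
$$d_1U_1''+cU_1'+g_1=0,\qquad d_2U_2''+(c+\beta\Lambda)U_2'+\kappa(U_1-U_2)+g_2=0. \tag{12}$$

*Proof.* The coefficients of $\mathcal A=\kappa\Delta+(c_n-\alpha)\partial_x$ do not depend on $x$. So $e^{t\mathcal A}$ is the composition of the heat semigroup $e^{t\kappa\partial_x^2/2}$ with an $L^\infty$ contraction. Hence $\|\partial_xe^{t\mathcal A}\|_{\infty\to\infty}\le Ct^{-1/2}$. From
$$U_n=\int_0^\infty e^{-t}e^{t\mathcal A}(U_n+g_n)\,dt$$
we get $|\partial_xU_n|\le C$. The chamber means therefore converge along a subsequence.

Let $V=\rho*U_n$, where $\rho(x)$ is any test function. All $x$-derivatives of $V$ are uniformly bounded, and
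$$\Delta'V=\psi'\,V_x/\kappa+O(1).$$
The same equation holds with $V_x$ in place of $V$. The first part of Lemma 9, applied to $V_x$, shows that its second part applies to $V$ with $W=V_x/\kappa$.

Taking $\rho$ to be a narrow mollifier proves the two uniform convergence statements. For general $\rho$, (10) gives the distributional limits
$$\operatorname{avg}_{\omega_2}\Delta'U_n\to U_1-U_2,\qquad \operatorname{avg}_{\omega_j}(\psi'U_n)\to-\Gamma_j^2U_j'/\kappa .$$
Since $|\omega_1|/|\omega|\to1$, (11) follows. Averaging the equation over $\omega$ and over $\omega_2$ gives (12). ∎

### 5.3 Two limit profiles

Suppose that complete fronts $(c_n,T_n,Y_n)$ exist along a sequence $\ell_n\to0$. We first prove uniform bounds.

*Eigenvalues and the upper speed bound.* The eigenfunctions of §2 do not depend on $x$ and solve
$$\kappa\Delta'\phi+\lambda\alpha\phi=(k-\kappa\lambda^2)\phi .$$
Multiply by $\phi$ and use $\int_\omega\psi'\phi^2=-2\int_\omega\psi\phi\phi_y$. This gives $0\le k_\kappa(\lambda)\le C|\lambda|$ for $|\lambda|\le1$, uniformly in $n$. By Lemma 5(a), $c_n\le C$.

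Lemma 9, with $W=-\lambda\phi/\kappa$, gives $\operatorname{osc}_\omega\phi\le C|\lambda|\max\phi$. So $\max\phi_{\kappa,\lambda}\le2$ for small $|\lambda|$, uniformly in $n$.

*The temperature bound.* Suppose $\sup T_n\to\infty$. Translate in $x$ so that $U_n=T_n/\sup T_n$ has $\max_\omega U_n(0,\cdot)\to1$. The limit solves (12) with $g_1=g_2=0$. All bounded solutions of that system have $U_1=U_2=\text{const}$. Hence $\min_\omega U_n(0,\cdot)\to1$. This contradicts $\underline{T_n}\le1$, from (4).

*The lower speed bound.* Suppose $c_n\to0$. Fix $\theta_1\in(\theta,1)$, and translate so that $\underline{T_n}(0)=\theta_1$. In the limit, $T_1\ge\theta_1$ is bounded and concave, hence constant. Then (12) gives successively $Y_1=0$, $Y_2=0$ and $T_2=T_1$. So $T_n\to\theta_1$ and $Y_n\to0$ uniformly on $\{x=0\}$. This contradicts Lemma 6, applied with $q=f(T_n)$, $q_0=f(\theta_1)$ and $q_1=12$. Its constant is uniform by the eigenvalue bounds above.

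Thus, along a subsequence, $c_n\to\Lambda\gamma$ with $\gamma>0$. Define the burnt fraction
$$M_n(x)=\frac1{c_n}\int_x^\infty\operatorname{avg}_\omega f(T_n)Y_n .$$
It is uniformly Lipschitz. By completeness, it decreases from $1$ to $0$. By (8), the flux on the left of (11) equals $c_nM_n$, both for $T_n$ with $\kappa=1$ and for $1-Y_n$ with $\kappa=\Lambda$.

Apply Lemma 10 to any sequence of translates, and use $x/\Lambda$ as the new variable $x$. Write $(T,Y)$ for the limit in the main chamber and $(S,Z)$ for the limit in the pocket. We obtain a bounded nonnegative solution on $\mathbb R$ of

$$DT'+\gamma T=\gamma M=\gamma(1-Y)-\nu Y',\qquad \gamma M'=-f(T)Y, \tag{13}$$

$$S''+bS'+T-S+f(S)Z=0,\qquad \tilde\nu Z''+bZ'+\Lambda(Y-Z)=f(S)Z. \tag{14}$$

Here
$$M,Y,Z\le1,\qquad b=\gamma+\beta,\qquad 0<\nu,\tilde\nu\le(D+1)/\Lambda .$$

Two choices of translation give two solutions with the same $\gamma$.

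**(H) The halfway profile.** Centre at the largest $x$ with $M_n(x)=1/2$. Reaction occurs arbitrarily close to this section. So $M(0)=1/2$ and $\max\{T(0),S(0)\}\ge\theta$.

**(L) The leading profile.** Centre at the largest $x$ with $\max_\omega T_n=\theta$. Then $M=0$ and $\max\{T,S\}\le\theta$ on $[0,\infty)$, and $\max\{T(0),S(0)\}=\theta$.

It remains to show that (H) and (L) cannot both exist when $\Lambda$ is large. For each such $\Lambda$, there is then no complete front once $\ell$ is small enough.

### 5.4 The two profiles are incompatible

Take $\Lambda$ large enough that $\nu\le D$. Boundedness and (13) give
$$T(x)=\int_0^\infty e^{-r}M(x-Dr/\gamma)\,dr,\qquad 1-Y(x)=\int_0^\infty e^{-r}M(x-\nu r/\gamma)\,dr. \tag{15}$$
So $T$ is nonincreasing, and $M\le1-Y\le T\le1$.

If $M$ is constant, then $T=1-Y=M$. Otherwise $T(-\infty)>\theta$. Integrability of $f(T)Y$ then forces $Y(-\infty)=0$, so $T(-\infty)=M(-\infty)=1$.

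**Step 1: (H) implies $\gamma\le\beta$.**

Suppose $M\equiv1/2$. Then $T=Y=1/2$, and the maximum principle gives $Z\le1/2$. Hence
$$S''+bS'\ge S-\tfrac12-(S-\theta)_+=\min\{S,\theta\}-\tfrac12 .$$
Since $S$ is bounded, this implies $S\le1/2$, which contradicts (H).

So $M$ is nonconstant, and $T(x_0)=\theta$ for some $x_0$. At that point $M=M(+\infty)\le1/2$. By (13), $D|T'(x_0)|\ge\gamma/4$. Multiply $DT''+\gamma T'+f(T)Y=0$ by $T'$ and integrate over $(-\infty,x_0)$:
$$\frac D2T'(x_0)^2\le\int_\theta^1f=\delta^2 .$$
Therefore $\gamma\le4\sqrt{2D}\,\delta<\beta$, and $0.01\le b\le0.02$.

From now on we consider (L). The Green function $\mathcal K$ of $1-\partial_x^2-b\partial_x$ is a probability density, with
$$\int|x|\,\mathcal K=\frac{b^2+2}{\sqrt{b^2+4}}<2 .$$
By (14), $S=\mathcal K*(T+f(S)Z)$. In particular, $S(+\infty)=0$.

**Step 2: if $Z\ge3/4$ on $[x_0,\infty)$, then $S<6$ there.**

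Put $g(r)=\frac32(r-1)_+-r$. On this half-line, $S''+bS'+g(S)\le0$ wherever $S\le6$. We first note that
$$I(\xi):=\int_\xi^6e^{-br}\big(g(r)-b/2\big)\,dr>0\qquad(0\le\xi<6).$$
Indeed, the integrand changes sign once, from negative to positive, and $I(0)\ge\frac94e^{-6b}-\frac32-3b>0$.

Suppose the claim fails, and let $x_1\ge x_0$ be the last point where $S=6$. Since $S'(x_1)\le0$ and $g(6)>0$, there is a maximal interval $(x_1,x_2)$ on which $S'<0$.

On this interval regard $P=S'^2/2$ as a function of $S$. Using $|S'|\le P+1/2$, we get
$$\frac{dP}{dS}\le b\big(P+\tfrac12\big)-g(S).$$
Integration gives $e^{-bS}P\ge I(S)$. So $S'$ stays bounded away from zero as $x\to x_2$. If $x_2<\infty$, this contradicts maximality. If $x_2=\infty$, it contradicts $S\ge0$.

Now suppose that both profiles exist along a sequence $\Lambda\to\infty$. After passing to a subsequence, (L) always falls in the same one of the following two cases.

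**Step 3: the case $M\equiv0$.**

Here $T=0$, $Y=1$ and $S(0)=\theta$. The maximum principle gives $Z\ge1-12/\Lambda$. By Step 2, $S<6$ on $\mathbb R$.

Letting $\Lambda\to\infty$, we obtain a solution of
$$S''+bS'-S+f(S)=0,\qquad 0\le S\le6,\qquad S(0)=\theta,$$
with $b>0$. It satisfies $S\le\theta$ on $[0,\infty)$, so it decays exponentially there.

Let $F(S)=\int_0^S(f(r)-r)\,dr$ and $H=S'^2/2+F(S)$. Then $H'=-bS'^2$, so $H(-\infty)>H(+\infty)=0$.

Since $H$ is bounded, $S'\in L^2$. By uniform continuity, $S'$ and $S''$ tend to $0$ at $-\infty$. So $H(-\infty)$ is the value of $F$ at a root of $f(r)=r$ in $[0,6]$. These roots are $0$ and $2\theta$, and $F\le0$ at both. This is a contradiction.

**Step 4: the case $M\not\equiv0$.**

Translate so that $T(0)=\theta$. Then $M=0$ on $[0,\infty)$. By (13),
$$0\le-T'=\frac\gamma D(T-M)\le\frac\gamma D .$$
For $r\ge0$ this gives $f(T(-r))\le2\gamma r/D$, and hence $M(-r)\le r^2/D$. It follows that
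$$M\le0.15\ \text{ on }[-12,\infty),\qquad -T'\ge\frac\gamma{2D}\ \text{ on }[-12,0]. \tag{16}$$

Using $Y\ge1-T$ and $|T'|\le\gamma/D$, we also find
$$\gamma=\int_{\mathbb R}f(T)Y\ge\frac D\gamma\int_\theta^1f(r)(1-r)\,dr=\frac{D\delta^3}{3\gamma}.$$
So $\gamma$ is bounded below independently of $\Lambda$. By (15), $|Y'|\le\sup|M'|\le2\delta/\gamma$ is then uniformly bounded. Hence $1-Y-M=\nu Y'/\gamma\to0$ uniformly as $\Lambda\to\infty$.

By (14), $Z$ is the convolution of $Y-f(S)Z/\Lambda$ with the Green function of $1-\Lambda^{-1}(\tilde\nu\partial_x^2+b\partial_x)$. That function is a probability density whose second moment tends to zero. Thus $Z-Y\to0$ uniformly.

For large $\Lambda$, (16) now gives $Z\ge3/4$ on $[-12,\infty)$. By Step 2, $S<6$ there. On $[-12,-5]$, (16) also gives
$$S\ge\mathcal K*T\ge T-\frac{2\gamma}D\ge\theta+\frac{\gamma}{2D}.$$
On this interval, $w=S-\theta$ is positive and satisfies
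$$w''+bw'=S-T-2wZ\le-w/2 .$$
So $\tilde w=e^{bx/2}w$ is positive and satisfies $\tilde w''+\tilde w/4\le0$ on an interval of length $7>2\pi$. This contradicts Sturm's comparison theorem.

Both cases are impossible, and Theorem 3 is proved. ∎
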